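\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Moduli}{\mathcal{M}}
\newcommand{\augModuli}{\widehat{\mathcal{M}}}
\newcommand{\IRSModuli}{\overline{\mathcal{M}}^{\mathrm{IRS}}}

\theoremstyle{plain}
\newtheorem*{krifka}{Theorem (Krifka)}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
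\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title[The optimal bound for fibers over the IRS compactification]{The optimal bound for the fibers over the IRS compactification of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krifka proved that the augmented moduli space of a surface $\Sigma$ maps onto Gelander's IRS compactification with fibers of bounded cardinality. We determine the optimal bound. We express it, for every $\Sigma$, as the largest of finitely many coefficients of an explicit series, and we find its asymptotic value as $|\chi(\Sigma)|\to\infty$, uniformly in the genus and the number of punctures. For all but finitely many $\Sigma$ we also describe the points over which the bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{invariant random subgroup} (IRS) of $G=\PSL(2,\RR)$ is a conjugation-invariant Borel probability measure on the space of closed subgroups of $G$. A connected oriented hyperbolic surface $S=\Gamma\backslash\HH^2$ of finite area provides an example: the law $\mu_S$ of $h^{-1}\Gamma h$, where $\Gamma h$ is uniformly distributed in $\Gamma\backslash G$.

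Let $\Sigma$ be an oriented surface of genus $g$ with $p$ punctures, and assume that
\[ n\coloneqq-\chi(\Sigma)=2g-2+p>0 .\]
The closure of the image of the moduli space $\Moduli(\Sigma)$ under $S\mapsto\mu_S$ is the \emph{IRS compactification} $\IRSModuli(\Sigma)$. Gelander introduced it and asked for an analysis of it; see \cite[Problem 3.2]{Gel15} and \cite[Problem 1.18]{Gel18}. Krifka \cite{Kri} compared it with the augmented moduli space $\augModuli(\Sigma)$, that is, the Deligne--Mumford compactification with unordered punctures. A point $\mathbf x\in\augModuli(\Sigma)$ is a nodal surface. If $S_1,\dots,S_v$ are the components of the complement of its nodes, put
\begin{equation}\label{eq:Phi}
\Phi(\mathbf x)=\sum_{i=1}^v\frac{\chi(S_i)}{\chi(\Sigma)}\,\mu_{S_i}.
\end{equation}

\begin{krifka}
The map $\Phi\colon\augModuli(\Sigma)\to\IRSModuli(\Sigma)$ is a continuous surjection, and the cardinalities of its fibers are bounded in terms of $\Sigma$.
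\end{krifka}

The bound given in \cite{Kri} is $((n+2)!)^n\,n!$, whose logarithm is of order $n^2\log n$. The same paper exhibits two points of one fiber in genus two. We know of no later estimate from either side. Here we determine the optimal bound
\[ B(\Sigma)\coloneqq\max_{\mu\in\IRSModuli(\Sigma)}\#\Phi^{-1}(\mu). \]
If $n=1$ then $B(\Sigma)=1$, so we assume $n\ge2$ from now on.

The answer requires some notation. Let $\xi_1,\xi_2,\dots$ be independent Gaussian variables, where $\xi_k$ has variance $k$, and has mean $z^k$ for odd $k$ and mean $z^k+1$ for even $k$. Define a formal power series in $x,y_4,y_5,y_6$, whose coefficients are polynomials in $z$, by
\[
\cZ=\EE\exp\Bigl(\sum_{k\ge1}\frac{x^k}{6k}\bigl(\xi_k^3+3\xi_k\xi_{2k}+2\xi_{3k}\bigr)+y_4\frac{\xi_1^4+3\xi_2^2}{4}+y_5\xi_1^5+y_6\xi_1^6\Bigr).
\]
Next, put $L=4g-4+3p$, $M=g-1+p$ and
\begin{gather*}
\lambda_1=\frac16\sqrt{\frac{L^3}{2Mn}},\qquad \lambda_2=p^2\sqrt{\frac{2M}{nL^3}},\qquad\lambda=\lambda_1+\lambda_2,\\
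\delta=\frac{3\lambda^2-L}{12n}+\Bigl(\frac9{4L}-\frac1{4M}\Bigr)(\lambda_1-\lambda_2)^2-\frac{4Mp^3}{nL^3}.
\end{gather*}
For large $n$ we have $\frac14\sqrt n\le\lambda\le2\sqrt n$, and $\delta$ is bounded. Finally, let
\[
c_0=\frac{\sqrt{\pi e}}3,\qquad c_1=\frac{\pi}{\sqrt6},\qquad
c_g=\pi\sqrt{\frac83}\Bigl(\frac3{2e}\Bigr)^{(g-1)/2}\frac{\omega_g}{\Gamma(3(g-1)/2)}\quad(g\ge2).
\]
Here $\omega_g$ is the number of connected trivalent multigraphs on $2g-2$ vertices, each counted with the reciprocal of its number of automorphisms (acting on half-edges). We will see that $c_g\sim(g-1)^{-(g-1)/2}$ as $g\to\infty$.

\begin{main}
\begin{enumerate}
\item For every $\Sigma$ with $n\ge2$,
\[ B(\Sigma)=\max\ b_4!\,b_5!\,b_6!\,\bigl[x^ay_4^{b_4}y_5^{b_5}y_6^{b_6}z^p\bigr]\log\cZ, \]
where the maximum is over all nonnegative integers with $a+2b_4+3b_5+4b_6=n$ and $a<n$.
\item There is an absolute constant $n_0$ such that for $n\ge n_0$ this maximum is attained only when $b_5=b_6=0$. Every maximizing value of $a$ satisfies $a=\lambda+o(n^{1/4})$. A measure \eqref{eq:Phi} has $B(\Sigma)$ preimages if and only if its components $S_i$ are $a$ thrice-punctured spheres, for a maximizing $a$, and $(n-a)/2$ pairwise non-isometric four-punctured spheres, each with exactly four isometries.
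\item As $n\to\infty$, uniformly in $g$ and $p$,
\[
B(\Sigma)\sim c_g\Bigl(3-\sqrt{\frac g{g+p}}\Bigr)\sqrt{\frac n{2\pi L\lambda}}\,\Bigl(\frac n{8e}\Bigr)^{n/2}\frac{L^{L/2}}{p!\,e^M M^{M/2}}\;e^{\lambda+\delta}.
\]
\end{enumerate}
\end{main}

Throughout, isometries are required to preserve orientation. Writing $\Sigma_{g,p}$ for $\Sigma$, we obtain the following special cases.

\begin{cor*}
We have $\log B(\Sigma_{g,p})=(2g+\frac p2)\log n+O(n)$. Moreover,
\begin{align*}
B(\Sigma_{g,0})&\sim\sqrt{\frac3{32\pi}}\;g^{-9/4}\Bigl(\frac{2g}e\Bigr)^{2g}\exp\Bigl(\frac23\sqrt g+\frac1{36}\Bigr)&&(g\to\infty),\\
B(\Sigma_{0,p})&\sim\frac{\Gamma(3p/2-2)}{p!\,\sqrt{2\pi\ell}}\exp\Bigl(\ell-\frac{125}{864}\Bigr),\qquad \ell=\frac{13}{36}\sqrt{6p}&&(p\to\infty).
\end{align*}
\end{cor*}

We do not compute $n_0$. Some such threshold is necessary, because in genus three the largest fiber has $25$ points and requires a five-punctured sphere; see Example \ref{ex:small}.

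Here is an informal reason for part (2). As Krifka points out, a fiber consists of the ways of joining given components along their cusps, so it is large when there are many cusps. Thrice-punctured spheres have the most cusps per unit of area. But they are all isometric, and using $a$ of them costs a factor $a!$. Four-punctured spheres come next, and they can be chosen pairwise distinct. The two effects balance when $a$ is of order $\sqrt n$.

The counting techniques we use have a long history. Cycle index formulas like the one in (1) go back to Read \cite{Read}, and to Getzler and Kapranov \cite{GK} for stable graphs. Switchings are used as in the work of McKay \cite{McK}, although we apply them to isomorphism classes of connected graphs. The reduction of a graph to its kernel is due to Wright \cite{Wri}. Our enumerative Lemma \ref{lem:D} is a four-valent analogue of the theorem of Bender, Canfield and McKay \cite{BCM} on connected graphs; see \cite{PW,dP} for other proofs of that theorem.

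\subsection*{Outline of the paper}

In section \ref{sect:gluings} we identify the fibers of $\Phi$ with orbits of gluings and prove part (1). In section \ref{sect:largest} we show that the largest fibers involve only spheres with three or four punctures, and we control the automorphisms of their gluings. In section \ref{sect:counting} we count these gluings and finish the proof of the Main Theorem. The count rests on Lemma \ref{lem:D}, which is proved in section \ref{sect:proof}.

In sections \ref{sect:gluings}--\ref{sect:counting} implied constants are absolute, and $o(1)$ refers to $n\to\infty$, uniformly in $g$ and $p$.

\section{Fibers and Gluings}\label{sect:gluings}

\subsection{Types}

\begin{defn}
A \emph{type} $\tau$ is a finite list of pairs $(h,d)$ of nonnegative integers, called \emph{pieces}, such that the numbers $2h-2+d$ are positive and add up to $n$. To a piece $(h,d)$ we attach a set of $d$ \emph{cusps}. The piece is a \emph{sphere} if $h=0$. We call $(0,3)$ a \emph{Y-piece} and $(0,4)$ an \emph{X-piece}.

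An involution $\sigma$ of the set of all cusps defines a graph. Its vertices are the pieces, its edges are the $2$-cycles of $\sigma$, and its \emph{legs} are the fixed points of $\sigma$. We call $\sigma$ a \emph{gluing} if this graph is connected and has exactly $p$ legs.
\end{defn}

Note that a type has at most $3n$ cusps. Suppose that $\tau$ has $a$ Y-pieces and $b$ X-pieces, and let
\[ K_\tau=(\Sym(3)\wr\Sym(a))\times V_4^{\,b}. \]
The first factor permutes the Y-pieces and their cusps. Each copy of the Klein four-group $V_4$ acts simply transitively on the cusps of one X-piece. All other cusps are fixed. We call the $K_\tau$-orbits of gluings \emph{classes}, and write $\Aut(\sigma)$ for the stabilizer of $\sigma$. Let $W(\tau)$ be the number of gluings and $N(\tau)$ the number of classes. A type is \emph{optimal} if it maximizes $N(\tau)$ for the given $g$ and $p$.

\begin{lemma}\label{lem:fiber}
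Let $S=S_1\sqcup\dots\sqcup S_v$ be a hyperbolic surface of finite area with $\chi(S)=-n$. Let $\tau$ list the genera and numbers of cusps of its components, and let $\mu$ be the right-hand side of \eqref{eq:Phi}. Denote by $A_S$ the group of permutations of the cusps induced by isometries of $S$. Then $\Phi^{-1}(\mu)$ is in bijection with the set of $A_S$-orbits of gluings, and $K_\tau\le A_S$. In particular, $\#\Phi^{-1}(\mu)\le N(\tau)$.

Every type that consists of spheres is realized by some $S$ with $A_S=K_\tau$.
\end{lemma}

\begin{proof}
The measure $\mu_{S_i}$ is concentrated on the conjugacy class of a lattice uniformizing $S_i$, and non-isometric surfaces give disjoint conjugacy classes. Hence $\mu$ determines the isometry classes of the $S_i$ and their total weights. Dividing by $\chi(S_i)/\chi(\Sigma)$ gives their multiplicities. So $\Phi^{-1}(\mu)$ consists of the nodal surfaces in which the complement of the nodes is isometric to $S$.

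The nodes of such a surface define a gluing. Conversely, given a gluing, truncate the paired cusps and join the resulting boundary circles. This produces a connected oriented surface with $p$ punctures and Euler characteristic $-n$, which is homeomorphic to $\Sigma$. Two nodal surfaces define the same point of $\augModuli(\Sigma)$ exactly when there is an isometry between them that respects the pairing of cusps; see \cite{HK}. This gives the bijection.

The isometries of a punctured sphere are the M\"obius transformations that preserve the set of punctures. Any two triples of points are M\"obius equivalent and have stabilizer $\Sym(3)$. The stabilizer of four points contains $V_4$, and equals $V_4$ generically. A generic set of $d\ge5$ points has trivial stabilizer. Thus $K_\tau\le A_S$. For a type consisting of spheres, equality holds if the components with at least four cusps are generic and pairwise non-isometric.
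\end{proof}

\subsection{Reduction to Spheres}

\begin{lemma}\label{lem:moves}
Each of the following changes turns a type $\tau$ into a type $\tau'$ with $N(\tau')\ge N(\tau)$.
\begin{enumerate}
\item[(a)] Replace a piece $(1,1)$ and another piece $(h,d)\ne(0,3)$ by $(h,d+1)$.
\item[(b)] Replace $(h,d)\notin\{(1,1),(1,2)\}$, where $h\ge1$, by $(h-1,d+2)$.
\item[(c)] Replace $(1,2)$ by an X-piece. In this case $N(\tau')\ge\frac32N(\tau)$.
\item[(d)] Replace $(0,d)$, where $d\ge7$, by $(0,d-2)$ and an X-piece.
\item[(e)] If $\tau$ consists of $(1,1)$ and $n-1$ Y-pieces, replace $(1,1)$ and one Y-piece by an X-piece.
\item[(f)] If $\tau$ consists of Y-pieces, replace two of them by an X-piece.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set of cusps is unchanged, every gluing of $\tau$ is a gluing of $\tau'$, and $K_{\tau'}\le K_\tau$.

(b) Join the two new cusps to each other. The new piece is neither an X-piece nor a Y-piece, so this is injective on classes.

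(c) Take a gluing of $\tau$ and one of the three partitions of the cusps of the new X-piece into two pairs. Make one pair a loop, and let the other pair replace the cusps of $(1,2)$. Since $V_4$ preserves each partition, the resulting class determines the partition. It also determines the original class, up to interchanging the two cusps of $(1,2)$. Hence $3N(\tau)\le2N(\tau')$.

(d) Join a fixed cusp of $(0,d-2)$ to a fixed cusp of the new X-piece, and let their other $d$ cusps replace those of $(0,d)$. An element of $K_{\tau'}$ that takes one such gluing to another fixes the cusps of $(0,d-2)$. It therefore fixes one, and hence every, cusp of the new X-piece. So the construction is injective on classes.

(e) If $n=2$ then $N(\tau)\le1\le N(\tau')$. Let $n\ge3$, and consider the $K_\tau$-orbits of pairs consisting of a gluing and a Y-piece with an ordering of its cusps. Merging this Y-piece with $(1,1)$ maps them injectively to the orbits of gluings of $\tau'$ under $\Sym(3)\wr\Sym(n-2)$. This subgroup has index four in $K_{\tau'}$, so there are at most $4N(\tau')$ orbits of pairs. On the other hand, every class of $\tau$ contributes at least four. Indeed, the Y-piece adjacent to $(1,1)$ has a cusp fixed by all automorphisms and contributes at least three, and the other Y-pieces contribute at least one.

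(f) Split the X-piece into two adjacent Y-pieces along a fixed partition of its cusps into pairs. This is a well-defined surjection from the classes of $\tau'$ to the classes of $\tau$.
\end{proof}

\begin{prop}\label{prop:spheres}
Some optimal type consists of spheres with at most six cusps, not all of them Y-pieces. Consequently, $B(\Sigma)=\max_\tau N(\tau)$.

Suppose that some optimal type has at most $n-2$ Y-pieces and contains a piece that is neither an X-piece nor a Y-piece. Then there is an optimal type as above that contains $(0,5)$ or $(0,6)$.
\end{prop}

\begin{proof}
Start with an optimal type. By Lemma \ref{lem:moves}, each move keeps it optimal, and by (c) the piece $(1,2)$ never appears. If the type has at least $n-1$ Y-pieces, apply (e) or (f). Otherwise, use (a) to remove all pieces $(1,1)$, then (b) to remove all pieces of positive genus, and then (d) to remove all spheres with more than six cusps. Each of (a), (b) and (d) produces a piece that is neither an X-piece nor a Y-piece, which gives the last assertion. The formula for $B(\Sigma)$ follows from Lemma \ref{lem:fiber}.
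\end{proof}

\subsection{An Exact Formula}

Together with Proposition \ref{prop:spheres}, the next result proves part (1) of the Main Theorem.

\begin{prop}\label{prop:exact}
Let $\tau$ consist of $a$ Y-pieces and $b_d$ pieces $(0,d)$ for $d=4,5,6$, where the $b_d$ are not all zero. Then
\[ N(\tau)=b_4!\,b_5!\,b_6!\,\bigl[x^ay_4^{b_4}y_5^{b_5}y_6^{b_6}z^p\bigr]\log\cZ. \]
\end{prop}

\begin{proof}
Consider a permutation with $m_k$ cycles of length $k$. Count the involutions that commute with it, with weight $z$ for each fixed point. Such an involution treats a $k$-cycle in one of three ways. It fixes the cycle pointwise, or rotates it by half a turn (if $k$ is even), or exchanges it with another $k$-cycle in one of $k$ ways. By Wick's formula the weighted count is $\EE\prod_k\xi_k^{m_k}$.

The cycle index of $V_4$ is $(\xi_1^4+3\xi_2^2)/4$. By P\'olya's formula for wreath products, the cycle index of $\Sym(3)\wr\Sym(a)$ is
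\[ [x^a]\exp\Bigl(\sum_{k\ge1}\frac{x^k}{6k}\bigl(\xi_k^3+3\xi_k\xi_{2k}+2\xi_{3k}\bigr)\Bigr). \]
Burnside's lemma now shows that $b_4!\,b_5!\,b_6!\,[x^ay_4^{b_4}y_5^{b_5}y_6^{b_6}z^p]\cZ$ counts the $K_\tau$-orbits of all involutions with $p$ fixed points, connected or not.

Decompose such an orbit into connected components. The components containing only Y-pieces contribute the factor $\cZ|_{y_4=y_5=y_6=0}$. The other components are distinguished by their labelled pieces. By the exponential formula, they contribute the exponential of the generating series of connected classes. Taking logarithms completes the proof.
\end{proof}

\section{The Largest Fibers}\label{sect:largest}

\subsection{The Number of Y-pieces}

Put $w(\tau)=W(\tau)/\#K_\tau$. This is the sum of $1/\#\Aut(\sigma)$ over all classes.

\begin{lemma}\label{lem:crude}
If $\tau$ has $a$ Y-pieces, then $w(\tau)\le N(\tau)\le4^{a+1}w(\tau)$. If $\tau$ is optimal, then $a<40\sqrt n$.
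\end{lemma}

\begin{proof}
An element of $K_\tau$ has at most $\max(4,3a)$ possible values on a given cusp. Its value on one cusp of a piece leaves two possibilities on that piece if it is a Y-piece, and one possibility otherwise. Following a spanning tree, we find $\#\Aut(\sigma)\le\max(4,3a)\,2^a\le4^{a+1}$. This proves the first assertion.

Now let $a\ge2$, and let $\tau^-$ arise by replacing two Y-pieces $Y,Y'$ by an X-piece. For cusps $h\in Y$ and $h'\in Y'$, contraction identifies the gluings of $\tau$ that contain the edge $\{h,h'\}$ with the gluings of $\tau^-$.

Suppose that $Y$ and $Y'$ are not adjacent in a gluing $\sigma$. Choose a shortest path from $Y$ to $Y'$, let $\{h,u\}$ be its first edge, with $h\in Y$, and choose a cusp $h'\in Y'$ that is not on the path. If $h'$ lies on an edge $\{h',u'\}$, replace these two edges by $\{h,h'\}$ and $\{u,u'\}$. If $h'$ is a leg, join $h$ to $h'$ and make $u$ a leg. The rest of the path survives, so the result is connected. We can recover $\sigma$ from the result and the cusps $h,h',u$. Gluings in which $Y$ and $Y'$ are adjacent are accounted for by $u=h'$. Hence $W(\tau)\le9\cdot3n\cdot W(\tau^-)$.

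Since $\#K_\tau=9a(a-1)\,\#K_{\tau^-}$, we get $w(\tau)\le\frac{3n}{a(a-1)}w(\tau^-)$. Iterating, we reach a type $\tau_0$ with at most one Y-piece, and
\[ N(\tau)\le4^{a+1}\frac{(3n)^{a/2}}{a!}\,w(\tau_0)\le4\Bigl(\frac{4e\sqrt{3n}}a\Bigr)^aN(\tau_0). \]
If $a\ge40\sqrt n$, the factor in front of $N(\tau_0)$ is less than one, so $\tau$ is not optimal.
\end{proof}

\subsection{Switchings}

The following lemma says that prescribed edges are rare among classes, however small the proportion of connected graphs may be.

\begin{lemma}\label{lem:switch}
Let $n$ be large, and let $\tau$ consist of spheres with at most six cusps, at most $41\sqrt n$ of which are Y-pieces. Let $k\le4$, and let $\cF$ be a $K_\tau$-invariant set of $k$-tuples of disjoint pairs of cusps. Then the number of classes of gluings that contain all pairs of some member of $\cF$ as edges is $O(\#\cF\cdot n^{-k})\,N(\tau)$.
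\end{lemma}

\begin{proof}
We first describe a switching. Let $f$ be an edge of a gluing, and let $f'$ be another edge or a leg. There is a path, possibly of length zero, that joins an end of $f$ to an end of $f'$ and uses neither of them. Write $f=\{h,h'\}$, and write $f'=\{u,u'\}$ or $f'=\{u\}$, in such a way that the path runs from the piece of $h'$ to the piece of $u$. Replace $f,f'$ by the edges $\{h,u\},\{h',u'\}$ in the first case, and by the edge $\{h,u\}$ and the leg $h'$ in the second. The result is connected, hence a gluing. Together with the pair $f$, it determines the old gluing and $f'$.

For each class to be counted, fix a representative $\sigma$ and a tuple $F=(f_1,\dots,f_k)\in\cF$ of its edges. Choose distinct, pairwise non-adjacent pieces $Z_1,\dots,Z_k$ that are not Y-pieces and contain no cusp of $F$. At least $(n-41\sqrt n)/4$ pieces are not Y-pieces, and valences are bounded, so there are at least $(n/5)^k$ choices. Pick an edge or leg $f_i'$ at $Z_i$, and switch $f_i$ with $f_i'$ for $i=1,\dots,k$ in turn. Call the result $\sigma'$.

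The $K_\tau$-orbit of $(\sigma',F)$ determines the orbit of $(\sigma,f_1',\dots,f_k')$. So it determines the class of $\sigma$. Since $K_\tau$ fixes every piece other than the Y-pieces, it also leaves at most two possibilities for each $Z_i$. There are at most $\#\cF\cdot N(\tau)$ orbits of pairs $(\sigma',F)$. The number of classes in question is therefore at most $(10/n)^k\,\#\cF\cdot N(\tau)$.
\end{proof}

\begin{prop}\label{prop:XY}
If $n$ is large enough, every optimal type consists of X-pieces and Y-pieces.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:crude} and Proposition \ref{prop:spheres}, there is an optimal type $\tau$ that consists of spheres with at most six cusps and contains a piece $(0,d)$ with $d\in\{5,6\}$. It has fewer than $40\sqrt n$ Y-pieces. Let $\tau'$ arise by replacing $(0,d)$ by an X-piece $X$ and a piece $(0,d-2)$.

Joining the two new pieces turns a gluing of $\tau$ into a gluing of $\tau'$. The latter has an edge from $X$ to a Y-piece if $d=5$, and an edge from $X$ to the other new X-piece if $d=6$. In both cases this edge belongs to a $K_{\tau'}$-invariant set of $O(\sqrt n)$ pairs of cusps. A class of $\tau'$ arises from at most $4\cdot6!$ classes of $\tau$, because we undo the operation by contracting an edge at $X$ and numbering the cusps of the contracted piece. Lemma \ref{lem:switch} gives $N(\tau)=O(n^{-1/2})N(\tau')$, contradicting optimality.
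\end{proof}

\subsection{Automorphisms}

For $0\le a\le40\sqrt n$ with $a\equiv n\pmod2$, and $n$ large, let $\tau_a$ be the type with $a$ Y-pieces and $b=(n-a)/2$ X-pieces. A \emph{cherry} of a gluing $\sigma$ is a Y-piece with two legs. Let $\ch(\sigma)$ be the number of cherries. Interchanging the legs of a cherry is an automorphism, so $\#\Aut(\sigma)\ge2^{\ch(\sigma)}$. Define
\[ N^*(a)=\frac1{6^a\,a!\,4^b}\sum_\sigma2^{\ch(\sigma)}=\sum_{[\sigma]}\frac{2^{\ch(\sigma)}}{\#\Aut(\sigma)}, \]
where the first sum runs over the gluings of $\tau_a$ and the second over their classes.

\begin{prop}\label{prop:aut}
For $1\le a\le40\sqrt n$ we have $N(\tau_a)=(1+O(n^{-1/2}))N^*(a)$. If $n$ is even, then $N(\tau_0)\le4N^*(0)$.
\end{prop}

\begin{proof}
The second assertion is contained in Lemma \ref{lem:crude}. Let $a\ge1$. Call a gluing \emph{good} if no connected subgraph with at most four vertices contains three Y-pieces, or contains both a Y-piece and a cycle. Loops and double edges count as cycles.

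A gluing that is not good contains a connected subgraph with $i$ Y-pieces, $j$ X-pieces and $k\le4$ edges, where either $i\ge3$ and $k=i+j-1$, or $i\ge1$ and $k=i+j$. There are $O(n^{i/2+j})$ ways to place such a subgraph, and $k\ge i/2+j+1/2$ in both cases. By Lemma \ref{lem:switch}, all but a proportion $O(n^{-1/2})$ of the classes are good. It suffices to show that an automorphism $\alpha$ of a good gluing moves only legs of cherries.

The automorphism $\alpha$ fixes every X-piece. Call an X-piece \emph{active} if $\alpha$ moves one of its cusps, and hence all four. An X-piece adjacent to an active one is joined to it by at least two edges, and is itself active. Suppose that there is an active piece. Since the graph is connected and $a\ge1$, some active piece $X$ is adjacent to a Y-piece $Y$. There is no double edge at $Y$, so $Y'=\alpha Y$ is a second Y-piece adjacent to $X$.

Some further piece $Z$ is adjacent to $X$, $Y$ or $Y'$. By goodness $Z$ is an X-piece. If $Z$ is adjacent to $X$, the two are joined by a double edge. If $Z$ is adjacent to one of $Y,Y'$, then applying $\alpha^{\pm1}$ shows that it is adjacent to both. In either case the subgraph on $X,Y,Y',Z$ contains a cycle, a contradiction.

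Thus $\alpha$ fixes all cusps of X-pieces, and hence every Y-piece adjacent to an X-piece. By goodness, any other Y-piece is the only Y-piece adjacent to one of these, so it is fixed too. As there are no loops or double edges at Y-pieces, $\alpha$ fixes every cusp that lies on an edge.
\end{proof}

We also need to know that extra isometries make a fiber strictly smaller.

\begin{lemma}\label{lem:strict}
Let $S$ be a surface whose type $\tau$ consists of Y-pieces and at least ten X-pieces. If $A_S\ne K_\tau$, then the number of $A_S$-orbits of gluings is less than $N(\tau)$.
\end{lemma}

\begin{proof}
Either two X-pieces of $S$ are isometric, or one has more than four isometries. So we may number the X-pieces and choose $\alpha\in A_S$ that moves only cusps of $X_1$ and $X_2$, and that either exchanges $X_1$ and $X_2$ or acts on $X_1$ by a permutation outside $V_4$.

Join $X_1$ to $X_3,\dots,X_6$, and join $X_2$ to $X_7,\dots,X_{10}$. Join $X_6$ to $X_7$, and attach the remaining pieces as a path starting at $X_{10}$. This tree leaves $n+2=2g+p$ cusps unused. Pairing $2g$ of them gives a gluing $\sigma$.

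Suppose that $\alpha'\alpha\sigma=\sigma$ for some $\alpha'\in K_\tau$. Then $\alpha'\alpha$ fixes each of the pieces $X_3,\dots,X_6$, and none of these is adjacent to $X_2$. Hence it fixes every cusp of $X_1$, contrary to the choice of $\alpha$. So $\sigma$ and $\alpha\sigma$ lie in different classes but in the same $A_S$-orbit.
\end{proof}

\section{Counting Gluings}\label{sect:counting}

\subsection{Generating Series}

Put $m=g-1$. Let $W(a,b,q)$ be the number of connected involutions with $q$ legs on $a$ Y-pieces and $b$ X-pieces. Their graphs have first Betti number $g$ exactly when $a+2b=2m+q$. Summing over all such triples with $a+b>0$, define
\[ F_g(x,z)=\sum\frac{W(a,b,q)}{6^a\,a!\,4^b\,b!}\,x^az^q,\qquad F_g(0,z)=\sum_{q\text{ even}}D_q\frac{z^q}{q!}. \]
The dependence of $D_q$ on $g$ is suppressed.

\begin{lemma}\label{lem:kernel}
Let $T=T(x,z)$ be the power series without constant term satisfying $T=z+xT^2/2+T^3$, and put $\kappa=1-xT-3T^2$. Then $\partial_zF_0=T-z$, $F_1=-\frac12\log\kappa$, and
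\[ F_g=\sum_{r=0}^m\frac{W(2r,m-r,0)}{(2r)!\,(m-r)!\,4^{m-r}}\,\frac{(T+x/6)^{2r}}{\kappa^{2m+r}}\qquad(g\ge2). \]
\end{lemma}

\begin{proof}
The series $F_g$ is a sum over isomorphism classes of connected graphs with first Betti number $g$ and with valences three and four. Each graph has weight $z$ per leg, $x$ per trivalent vertex and $6$ per four-valent vertex, divided by its number of automorphisms. The series $T$ counts the legs and rooted trees that can hang from a half-edge. Marking a leg gives the formula for $F_0$.

For $g\ge1$, prune all legs and hanging trees. Summing over what was pruned gives a vertex with two, three or four remaining half-edges the weight $xT+3T^2=1-\kappa$, $x+6T$ or $6$, respectively. If $g=1$, what remains is a cycle. A cycle of length $k$ has $2k$ automorphisms, which gives $F_1$.

If $g\ge2$, suppress the bivalent vertices as well. This contributes $\kappa^{-1}$ per edge. We are left with a graph without legs that has $2r$ trivalent vertices, $m-r$ four-valent vertices and $2m+r$ edges, for some $r$. The number of these, weighted by reciprocals of automorphism counts, is $W(2r,m-r,0)/(6^{2r}(2r)!\,24^{m-r}(m-r)!)$.
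\end{proof}

A change of variable now expresses $N^*(a)$ through the single sequence $D_q$. Put $L_q=4m+3q$ and $M_q=m+q$, so that $L=L_p$ and $M=M_p$.

\begin{lemma}\label{lem:shift}
For large $n$,
\[ N^*(a)=b!\,[x^az^p]\sum_q\frac{D_q}{q!}\Bigl(1+\frac{x^2}{12}\Bigr)^{-L_q/2}\Bigl(z+\frac x6+\frac{xz^2}2+\frac{x^3}{108}\Bigr)^q. \]
\end{lemma}

\begin{proof}
Put
\[ \beta=1+\frac{x^2}{12},\qquad U=\beta^{-1/2}\Bigl(T+\frac x6\Bigr),\qquad\zeta=\beta^{-3/2}\Bigl(z+\frac x6+\frac{x^3}{108}\Bigr). \]
The equation for $T$ becomes $U=\zeta+U^3$, so $U=T(0,\zeta)$. Also $\kappa=\beta(1-3U^2)$. By Lemma \ref{lem:kernel},
\[ F_g(x,z)=\beta^{-2m}F_g(0,\zeta)\qquad(g\ge2). \]
For $g=1$ the two sides differ by $-\frac12\log\beta$. For $g=0$ their $z$-derivatives are $T-z$ and $\beta^{1/2}(U-\zeta)$, which differ by a linear function of $z$. So for $g\le1$ the identity holds up to terms of degree at most two in $z$.

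The number $2^{\ch(\sigma)}$ counts the sets of cherries of $\sigma$. Cutting off a chosen cherry leaves a leg, and the cherry has weight $xz^2/2$. Hence $N^*(a)=b!\,[x^az^p]F_g(x,z+xz^2/2)$. If $g\le1$ then $p\ge n>4$, so the exceptional terms do not contribute.
\end{proof}

For all integers $q\ge0$ with $M_q,L_q>0$, define
\begin{equation}\label{eq:cD}
\cD(q)=c_g\Bigl(3-\sqrt{\frac g{g+q}}\Bigr)\frac1{\sqrt{\pi L_q}}\,\frac{L_q^{L_q/2}}{2^{2m+q}\,e^{M_q}M_q^{M_q/2}}.
\end{equation}

\begin{lemma}\label{lem:D}
As $g+q\to\infty$ with $q$ even, $D_q\sim\cD(q)$. As $g\to\infty$, $c_g\sim m^{-m/2}$.
\end{lemma}

We postpone the proof to section \ref{sect:proof}.

\subsection{The Optimal Bound}

\begin{prop}\label{prop:Nstar}
Uniformly for $0\le a\le40\sqrt n$ with $a\equiv n\pmod2$,
\[ N^*(a)\sim\Gamma\Bigl(\frac n2+1\Bigr)\frac{\cD(p)}{p!}\,\frac{\lambda^a}{a!}\exp\Bigl(\delta\,\frac{a^2}{\lambda^2}\Bigr). \]
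\end{prop}

\begin{proof}
Put
\[ \rho=\frac{L^{3/2}}{2\sqrt M},\qquad\gamma=\frac9{2L}-\frac1{2M},\qquad\Lambda=\frac\rho6+\frac{p^2}{2\rho},\qquad\eta=\frac{p^2}{2\rho\Lambda}. \]
Each of $L,M,\rho,\Lambda$ is of order $n$. Moreover $\lambda=\Lambda\sqrt{2/n}$, $\lambda_1=(1-\eta)\lambda$ and $\lambda_2=\eta\lambda$.

Consider the logarithm of the last fraction in \eqref{eq:cD} as a function of $q$. Its first two derivatives at $p$ are $\log\rho$ and $\gamma$, and its third derivative is $O(n^{-2})$ for $|q-p|\le40\sqrt n$. The other factors of \eqref{eq:cD} change by $1+o(1)$ in this range. So Lemma \ref{lem:D} gives, uniformly for even $q\ge0$ in this range,
\begin{equation}\label{eq:ratio}
D_q\sim\cD(p)\,\rho^{q-p}e^{\gamma(q-p)^2/2}.
\end{equation}

Expanding the formula of Lemma \ref{lem:shift} gives
\[
\frac{N^*(a)}{b!}=\sum_{\substack{r+s+3u+2j=a\\2s\le p}}\frac{D_q}{(p-2s)!\,r!\,s!\,u!\;6^r\,2^s\,108^u\,12^j}\binom{-L_q/2}j,\qquad q=p+r+u-s.
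\]
Here $q$ is even and $|q-p|\le a$. Fix $u$ and $j$, and put $a'=a-3u-2j$. Divide the corresponding part of the sum by $\cD(p)\Lambda^a/(p!\,a!)$. The result is
\begin{equation}\label{eq:term}
\frac{a!}{a'!\,\Lambda^{3u+2j}}\,\frac{(\rho/108)^u}{u!\,12^j}\;\EE\Biggl[\frac{p!}{(p-2s)!\,p^{2s}}\,\frac{D_q}{\cD(p)\rho^{q-p}}\binom{-L_q/2}j\Biggr],
\end{equation}
where $s$ is binomially distributed with parameters $a'$ and $\eta$, and $r=a'-s$. The integrand is taken to be zero if $2s>p$.

Its first factor is at most one, its second is bounded by \eqref{eq:ratio}, and its third is at most $(Cn)^j/j!$ in absolute value for some constant $C$. After enlarging $C$, the absolute value of \eqref{eq:term} is therefore at most
\[ C\,\frac{(Cn^{-1/2})^u}{u!}\,\frac{C^j}{j!}. \]
So the terms with $u\ge1$ contribute $o(1)$ in total, and for $u=0$ we may evaluate the sum one $j$ at a time.

Fix $j$ and let $u=0$. We have $q-p=a'-2s=a(1-2\eta)+o(\sqrt n)$ in probability. Hence the second factor of the integrand is $\exp(\gamma a^2(1-2\eta)^2/2)+o(1)$ in probability. We claim that the first factor is $\exp(-2a^2\eta^2/p)+o(1)$ in probability, where $\eta^2/p$ means $0$ if $p=0$. Indeed, $a\eta=O(p^2n^{-3/2})$. Along a sequence with $p$ bounded, $s=0$ with probability tending to one, and the claim is clear. Along a sequence with $p\to\infty$, the mean and variance of $s$ are $O(\sqrt p)$. Thus $s=a\eta+o(\sqrt p)$ in probability, and the claim follows from
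\[ \frac{p!}{(p-2s)!\,p^{2s}}=\exp\Bigl(-\frac{2s^2}p+o(1)\Bigr)\qquad\text{for }s=O(\sqrt p). \]
The remaining factors of \eqref{eq:term} multiply to $\frac1{j!}\bigl(-La^2/(24\Lambda^2)\bigr)^j+o(1)$. Summing over $j$, we obtain
\[ \frac{N^*(a)}{b!}\sim\frac{\cD(p)}{p!}\,\frac{\Lambda^a}{a!}\exp\Bigl(a^2\Bigl[\frac\gamma2(1-2\eta)^2-\frac{2\eta^2}p-\frac L{24\Lambda^2}\Bigr]\Bigr), \]
because the exponent is bounded. By Stirling's formula, $b!\sim\Gamma(\frac n2+1)(n/2)^{-a/2}e^{a^2/(4n)}$. It remains to note that
\[ \lambda^2\Bigl[\frac1{4n}+\frac\gamma2(1-2\eta)^2-\frac{2\eta^2}p-\frac L{24\Lambda^2}\Bigr]=\delta.\qedhere \]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Propositions \ref{prop:spheres} and \ref{prop:exact}.

Let $n$ be large. By Lemma \ref{lem:crude} and Proposition \ref{prop:XY}, every optimal type is $\tau_a$ for some $a<40\sqrt n$. We compare these types using Propositions \ref{prop:aut} and \ref{prop:Nstar}.

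The quantity $\lambda^a/a!$ is at most $(1+o(1))e^\lambda/\sqrt{2\pi\lambda}$. It is asymptotic to $e^\lambda/\sqrt{2\pi\lambda}$ exactly when $a=\lambda+o(\sqrt\lambda)$, and it is of the same order only when $a=\lambda+O(\sqrt\lambda)$. The factor $\exp(\delta a^2/\lambda^2)$ is bounded above and away from zero. So a maximizing $a$ satisfies $a=\lambda+O(\sqrt\lambda)$. In that range the factor is asymptotic to $e^\delta$. Hence every maximizing $a$ satisfies $a=\lambda+o(\sqrt\lambda)$, and
\begin{equation}\label{eq:final}
B(\Sigma)\sim\Gamma\Bigl(\frac n2+1\Bigr)\frac{\cD(p)}{p!}\,\frac{e^{\lambda+\delta}}{\sqrt{2\pi\lambda}}.
\end{equation}
Inserting \eqref{eq:cD} and $\Gamma(\frac n2+1)\sim\sqrt{\pi n}\,(n/2e)^{n/2}$ gives part (3).

By Lemmas \ref{lem:fiber} and \ref{lem:strict}, a fiber has $B(\Sigma)$ points if and only if its type $\tau$ is optimal and $A_S=K_\tau$. The latter condition says that the four-punctured spheres are pairwise non-isometric and have exactly four isometries each. This proves part (2).
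\end{proof}

\begin{proof}[Proof of the Corollary]
For the first assertion take logarithms in part (3), using $\log c_g=-\frac m2\log n+O(n)$ and $\log p!=p\log n+O(n)$. If $p=0$, then $n=2m$, $L=4m$ and $M=m$, so $\lambda=\frac23\sqrt m$ and $\delta=\frac1{36}$. Now apply part (3) with $c_g\sim m^{-m/2}$. If $g=0$, then $\lambda_1=\frac14\sqrt{6p}+o(1)$, $\lambda_2=\frac19\sqrt{6p}+o(1)$ and $\delta\to-\frac{125}{864}$. Stirling's formula gives $\Gamma(\frac n2+1)\cD(p)\sim\Gamma(\frac{3p}2-2)$, and we apply \eqref{eq:final}.
\end{proof}

\begin{example}\label{ex:small}
For the closed surface of genus two, one X-piece has three classes of gluings and two Y-pieces have two. So $B(\Sigma_{2,0})=3$.

For the closed surface of genus three, there are five types consisting of spheres.
\begin{itemize}
\item The piece $(0,6)$ has $15$ classes.
\item The piece $(0,5)$ together with a Y-piece has $25$ classes: $\binom52=10$ with a triple edge and $5\cdot3=15$ with a single connecting edge.
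\item Two X-pieces have $15$ classes: $6$ with four connecting edges and $3\cdot3=9$ with two.
\item An X-piece and two Y-pieces have $13$ classes. There are five underlying graphs. The one with a triple edge gives one class, and the others give three each.
\item Four Y-pieces have $5$ classes, one for each connected trivalent multigraph on four vertices.
\end{itemize}
Thus $B(\Sigma_{3,0})=25$, and no type made of X-pieces and Y-pieces is optimal.
\end{example}

\section{Proof of Lemma \ref{lem:D}}\label{sect:proof}

Passing to subsequences, we may assume that $g$ is constant, or that $q$ is constant, or that both tend to infinity. In this section we set $x=0$ and $t=T^2$, so that
\[ z^2=t(1-t)^2,\qquad\kappa=1-3t. \]
We also abbreviate $L=L_q$ and $M=M_q$.

\subsection{Fixed Genus}

For fixed $g$ and $q\to\infty$, definition \eqref{eq:cD} and Stirling's formula give
\begin{equation}\label{eq:fixed}
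\frac{\cD(q)}{q!}\sim\frac{c_g}\pi\sqrt{\frac32}\Bigl(\frac94\Bigr)^me^{m/2}\cdot q^{3m/2-1}\Bigl(\frac{27}4\Bigr)^{q/2}.
\end{equation}
We compare this with Lemma \ref{lem:kernel}. If $g=0$, Lagrange inversion yields
\[ \frac{D_q}{q!}=\frac1{q(q-1)}\binom{3q/2-3}{q/2-1}\sim\frac4{27}\sqrt{\frac3{2\pi}}\;q^{-5/2}\Bigl(\frac{27}4\Bigr)^{q/2}. \]

For $g\ge1$ we use singularity analysis \cite[Chapter VI]{FS}. As a function of $z^2$, the series $t$ has a unique dominant singularity, of square-root type, at $4/27$. This is the only point where $\kappa$ vanishes, and there $\kappa^2\sim\frac43(1-\frac{27}4z^2)$. For $g=1$ the singular part of $F_1$ is $-\frac14\log(1-\frac{27}4z^2)$, so
\[ \frac{D_q}{q!}\sim\frac1{2q}\Bigl(\frac{27}4\Bigr)^{q/2}. \]
For $g\ge2$ the term $r=m$ dominates. Since
\begin{equation}\label{eq:omega}
\omega_g=\frac{W(2m,0,0)}{6^{2m}(2m)!},
\end{equation}
we have $F_g\sim12^m\omega_g\kappa^{-3m}$ at the singularity, whence
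\[ \frac{D_q}{q!}\sim\frac{2\,\omega_g}{\Gamma(3m/2)}\Bigl(\frac32\Bigr)^{5m/2}q^{3m/2-1}\Bigl(\frac{27}4\Bigr)^{q/2}. \]
By the definition of $c_g$, all three expressions agree with \eqref{eq:fixed}.

\subsection{Large Genus}

From now on $m\to\infty$. The first step is the familiar fact that a random pairing with all valences at least three is usually connected.

\begin{lemma}\label{lem:connected}
Uniformly for $0\le r\le m$, we have $W(2r,m-r,0)=(1+O(1/m))\,(4m+2r-1)!!$.
\end{lemma}

\begin{proof}
There are $v=m+r$ pieces and $2E$ cusps, where $E=v+m$. Pair the cusps uniformly at random. A set of $j\le v/2$ pieces can be a union of components only if it has an even number $2k$ of cusps. In that case both $k$ and $E-k$ are at least $j+\lceil j/2\rceil$. The probability that the set is a union of components is
\[ \binom Ek\binom{2E}{2k}^{-1}\le\binom Ek^{-1}\le\binom E{j+\lceil j/2\rceil}^{-1}\le\binom vj^{-1}\binom m{\lceil j/2\rceil}^{-1}. \]
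As $v/2\le m$, the graph is disconnected with probability at most $\sum_{j=1}^m\binom m{\lceil j/2\rceil}^{-1}=O(1/m)$.
\end{proof}

Together with \eqref{eq:omega} and Stirling's formula, this gives $c_g\sim m^{-m/2}$. Next, define
\[ R(t)=\sum_{r=0}^m\frac{(4m+2r-1)!!}{(2r)!\,(m-r)!\,4^{m-r}}\,\frac{t^r}{\kappa^{2m+r}},\qquad\text{so that}\qquad R(0)\sim\frac{4^m\,\Gamma(m)}{\sqrt2\,\pi}. \]
Every summand has nonnegative coefficients as a series in $z$. So Lemmas \ref{lem:kernel} and \ref{lem:connected} show that $D_q\sim q!\,[z^q]R$, uniformly in $q$.

Suppose that $q$ is constant. Only the summands with $2r\le q$ contribute. The numerical coefficient of the $r$-th summand is asymptotic to $R(0)(4m)^{2r}/(2r)!$. The coefficient $[z^q]\,t^r\kappa^{-2m-r}$ is $O(m^{q/2-r})$, and it equals one if $2r=q$. Hence
\[ D_q\sim R(0)(4m)^q\sim\frac{(4m/e)^m(4m)^q}{\sqrt{\pi m}}\sim\cD(q). \]

It remains to treat the case where both $m$ and $q$ tend to infinity. Lagrange inversion gives
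\begin{equation}\label{eq:Psi}
\frac{D_q}{q!}\sim[t^{q/2}]\Psi(t),\qquad\Psi(t)=R(t)\,\kappa\,(1-t)^{-q-1}.
\end{equation}
We shall extract this coefficient by a local limit theorem.

Comparing consecutive summands of $R$, we find
\begin{equation}\label{eq:hyper}
R(t)=R(0)\,\kappa^{-2m}\,{}_2F_1\bigl(-m,\,2m+\tfrac12;\,\tfrac12;\,-2t/\kappa\bigr).
\end{equation}
The polynomial ${}_2F_1(-m,2m+\frac12;\frac12;y^2)$ is a constant multiple of the Gegenbauer polynomial $C_{2m}^{(m+1/2)}(y)$. Its zeros are real, and by Laplace's integral formula it is a constant multiple of
\begin{equation}\label{eq:laplace}
\int_{-1}^1\bigl(y+u\sqrt{y^2-1}\bigr)^{2m}(1-u^2)^{m-1/2}\,du;
\end{equation}
see \cite[\S\S3.3, 4.7, 4.10]{Sze}.

\begin{lemma}\label{lem:logconcave}
The coefficients of $\Psi$ are positive and form a log-concave sequence.
\end{lemma}

\begin{proof}
By \eqref{eq:hyper} and the reality of the zeros, there are numbers $\alpha_i>0$ such that
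\[ \Psi(t)=R(0)\,\kappa^{1-m}(1-t)^{-q-1}\prod_{i=1}^m\Bigl(\frac1\kappa+\frac{\alpha_it}{\kappa^2}\Bigr). \]
The $i$-th factor of the product has coefficients $3^j(1+\alpha_ij/3)$, which are positive and log-concave in $j$. The same holds for $\kappa^{-1}$ and $(1-t)^{-1}$, and the property is preserved under convolution.
\end{proof}

We parametrize $t\in(0,1/3)$ by $\theta\in(0,1)$, as follows:
\[
t=\frac{(1-\theta)^2}{3+\theta^2},\qquad1-t=\frac{2(1+\theta)}{3+\theta^2},\qquad\kappa=\frac{2\theta(3-\theta)}{3+\theta^2},\qquad z=\frac{2(1-\theta^2)}{(3+\theta^2)^{3/2}}.
\]

\begin{lemma}\label{lem:R}
If $m(1-\theta)\to\infty$, then
\[ R(t)\sim\frac{\Gamma(m)}{2\pi}\sqrt{\frac{3-\theta}{3+\theta}}\,\Bigl(\frac{(3+\theta^2)^2}{4\theta^3}\Bigr)^m. \]
\end{lemma}

\begin{proof}
For $y^2=-2t/\kappa$ we have $-y^2=(1-\theta)^2/(\theta(3-\theta))$ and $1-y^2=(1+\theta)/(\theta(3-\theta))$. Thus \eqref{eq:hyper} and \eqref{eq:laplace} give
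\[ R(t)=\frac{R(0)}{(\kappa^2\theta(3-\theta))^m}\,\frac I{I_0}, \]
where
\begin{align*}
I&=\int_{-1}^1\bigl(1-\theta+u\sqrt{1+\theta}\bigr)^{2m}(1-u^2)^{m-1/2}\,du,\\
I_0&=\int_{-1}^1u^{2m}(1-u^2)^{m-1/2}\,du\sim4^{-m}\sqrt{\pi/m}.
\end{align*}
Where $1-\theta+u\sqrt{1+\theta}$ is negative, the integrand of $I$ is at most $(1-(1-\theta)/\sqrt2)^{2m}$ times its value at $-u$. That part of the integral is therefore negligible.

On the remaining interval, the function $\phi(u)=2\log(1-\theta+u\sqrt{1+\theta})+\log(1-u^2)$ satisfies $\phi''\le-2$. It has its maximum at $u=\frac12\sqrt{1+\theta}$, which stays away from the endpoints. At this point
\[ e^\phi=\frac{(3-\theta)^3}{16},\qquad\phi''=-\frac{16(3+\theta)}{(3-\theta)^2},\qquad1-u^2=\frac{3-\theta}4. \]
Laplace's method, which applies uniformly in $\theta$, yields
\[ I\sim\Bigl(\frac{(3-\theta)^3}{16}\Bigr)^m\sqrt{\frac\pi{2m}\cdot\frac{3-\theta}{3+\theta}}. \]
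Inserting the expressions for $R(0)$ and $\kappa$ proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{lem:D}]
We have $\Psi(t)t^{-q/2}=R(t)z^{-q}\kappa/(1-t)$. So, whenever $m(1-\theta)\to\infty$, Lemma \ref{lem:R} gives
\begin{equation}\label{eq:quasi}
\Psi(t)t^{-q/2}\sim\frac{\Gamma(m)}{2\pi}\sqrt{\frac{3-\theta}{3+\theta}}\,\frac{\theta(3-\theta)}{1+\theta}\,e^\psi,\qquad e^\psi\coloneqq\frac{(3+\theta^2)^{L/2}}{2^{2m+q}\,\theta^{3m}(1-\theta^2)^q}.
\end{equation}
Differentiation shows that
\begin{equation}\label{eq:deriv}
\frac{d\theta}{d\log t}=-\frac{(1-\theta)(3+\theta^2)}{2(3+\theta)},\qquad\frac{d\psi}{d\log t}=-\frac{(3-\theta)(M\theta^2-m)}{2\theta(1+\theta)}.
\end{equation}
Let $\theta_0=\sqrt{m/M}$, let $t_0$ be the corresponding value of $t$, and put
\[ V=q\,\frac{(3-\theta_0)(3+\theta_0^2)}{2(1+\theta_0)^2(3+\theta_0)}. \]
Then $V$ is of order $q$, and $m(1-\theta_0)\ge mq/(2M)\to\infty$.

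If $\log(t/t_0)=O(q^{-1/2})$, the first equation in \eqref{eq:deriv} gives $\theta-\theta_0=O((1-\theta_0)q^{-1/2})$. This is $o(1-\theta_0)$. It is also $o(\theta_0)$, because $(1-\theta_0)q^{-1/2}\le\sqrt q/M\le\theta_0/\sqrt m$. In this range, therefore, \eqref{eq:quasi} applies, and the factor in front of $e^\psi$ is asymptotic to its value at $\theta_0$. Using $M(1-\theta_0^2)=q$, we also obtain from \eqref{eq:deriv} that
\[ \frac{d\psi}{d\log t}=(1+o(1))\,V\log(t/t_0). \]

Let $J$ be the random variable with $\PP(J=j)=t_0^j\,[t^j]\Psi/\Psi(t_0)$. For fixed $s\in\RR$ and $t=t_0e^{s/\sqrt V}$, we have shown that
\[ \EE\,e^{s(J-q/2)/\sqrt V}=\frac{\Psi(t)\,t^{-q/2}}{\Psi(t_0)\,t_0^{-q/2}}\longrightarrow e^{s^2/2}. \]
Hence $(J-q/2)/\sqrt V$ converges in distribution to a standard Gaussian. For log-concave distributions on the integers, such a central limit theorem with $V\to\infty$ implies the corresponding local limit theorem \cite[Lemma 2]{Ben}. By Lemma \ref{lem:logconcave} we conclude that $\PP(J=q/2)\sim(2\pi V)^{-1/2}$.

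Now \eqref{eq:Psi} and \eqref{eq:quasi}, together with $3+\theta_0^2=L/M$ and $1-\theta_0^2=q/M$, give
\[
\frac{D_q}{q!}\sim\frac{\Psi(t_0)\,t_0^{-q/2}}{\sqrt{2\pi V}}\sim\frac{\Gamma(m)}{2\pi}\,(3-\theta_0)\sqrt{\frac m{\pi qL}}\;\frac{L^{L/2}}{2^{2m+q}\,m^{3m/2}\,q^q\,M^{M/2}}.
\]
Applying Stirling's formula to $\Gamma(m)$ and $q!$, we arrive at
\[ D_q\sim m^{-m/2}\,\frac{3-\theta_0}{\sqrt{\pi L}}\,\frac{L^{L/2}}{2^{2m+q}\,e^MM^{M/2}}. \]
Since $c_g\sim m^{-m/2}$ and $\theta_0-\sqrt{g/(g+q)}\to0$, the right-hand side is asymptotic to $\cD(q)$.
\end{proof}

\end{document}
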